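\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\osc}{\mathrm{osc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of fast consensus]{A short proof of fast consensus\\
for the edge-averaging process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the edge-averaging process, every edge of a graph rings at rate one, and at
each ring its endpoints adopt the mean of their two opinions. Elboim, Peres and
Peretz proved that on any connected graph with $n$ vertices, i.i.d.\ opinions in
$[-1,1]$ come within $\eps$ of each other in expected time
$O(\eps^{-4}\log^2 n)$. We give a short proof of this theorem, with no energy
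inequality, drift computation or spectral estimate. We view the process as a
voter model averaged over its coin tosses, and use the fact that the size of a
voter cluster follows a simple random walk whose steps do not depend on the
clocks. The same argument gives their local deviation bound, and shows that on
infinite graphs a third moment suffices for almost sure convergence.
\end{abstract}

\maketitle

\section{Introduction}

Agents in a network can pool noisy measurements without any coordination: from
time to time, two neighbors meet and split the difference between their
estimates. This is the \emph{edge-averaging process}, also called randomized
gossip; see \cite{AL} for an introduction. On a finite connected graph all the
opinions approach their common average, and the basic problem is to decide how
long this takes.

For worst-case initial opinions, Boyd, Ghosh, Prabhakar and Shah \cite{BGPS}
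showed that the answer is governed by a spectral gap, so it can be a power of
the number $n$ of vertices. Elboim, Peres and Peretz \cite{EPP} discovered that
for bounded i.i.d.\ opinions it is at most of order $\log^2 n$, whatever the
graph. The purpose of this note is to give a simpler proof of their theorem. The
proof consists of Lemma~\ref{lem:osc} and one application of Hoeffding's
inequality.

\subsection{The model}
Let $G=(V,E)$ be a connected graph that is either finite or infinite with
bounded degree.\footnote{Infinite graphs play no role in
Theorem~\ref{thm:global}. The process on such graphs is constructed in
Section~\ref{sec:existence}.} The edges carry independent Poisson clocks of rate
one, and $\FF$ denotes the $\sigma$-algebra that these clocks generate. The
opinion profile $f_t\colon V\to\mathbb R$ is right-continuous in $t$. A ring of
the edge $uv$ at time $t$ sets
\begin{equation}\label{eq:rule}
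f_t(u)=f_t(v)=\tfrac12\big(f_{t-}(u)+f_{t-}(v)\big)
\end{equation}
and leaves the other opinions alone. The initial opinions $f_0(v)$ are i.i.d.\
with mean $\mu$, and are independent of $\FF$.

\subsection{Global convergence}
Write $\osc(f):=\sup f-\inf f$, and let
\[
\tau_\eps:=\min\{t\ge0:\osc(f_t)\le\eps\}
\]
be the \emph{$\eps$-consensus time}. The second assertion below is
\cite[Theorem~1.1]{EPP}.

\begin{thm}\label{thm:global}
Let $|V|=n<\infty$, and let the initial opinions be i.i.d.\ in $[-1,1]$. Then for
all $\eps,t>0$,
\begin{equation}\label{eq:tail}
\PP(\tau_\eps>t)\le n e^{-t/8}+n^2e^{-\eps^2\sqrt t/12}.
\end{equation}
Consequently, there is a universal constant $C$ such that for all $\eps>0$,
\[
\EE[\tau_\eps]\le C\log^2(n)/\eps^4 .
\]
\end{thm}

The order $\log^2(n)/\eps^4$ is attained on long cycles
\cite[Theorem~5.1]{EPP}; we do not revisit that lower bound.

As in \cite{EPP}, we write each opinion as a weighted average of the initial
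ones and apply Hoeffding's inequality. The difficulty lies in controlling the
weights. In \cite{EPP} this is done by reversing time, proving a Nash-type
inequality for the sum $Q_t$ of the squared weights, and building a
supermartingale from $\exp(-Q_t^{-2})$. The resulting bound stops improving at
time $n^2$, so a second supermartingale is used for later times. Here a single
coupling replaces all of these steps. Since \eqref{eq:tail} holds for every $t$,
it can simply be integrated.

\subsection{Local convergence}
The same lemma gives two further results, neither of which is needed for
Theorem~\ref{thm:global}. The first is \cite[Theorem~1.2]{EPP}, with the constant
$12$ there replaced by $8$. Put $t_*:=\min(t,|V|^2)$.

\begin{thm}\label{thm:local}
Let $G$ be finite or infinite, and let the initial opinions be i.i.d.\ in
$[-1,1]$. Then for all $o\in V$, $t\ge0$ and $\eps\in(0,1]$,
\[
\PP\big(|f_t(o)-\mu|\ge\eps\big)\le 3e^{-\eps^2\sqrt{t_*}/8}.
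\]
\end{thm}

On infinite graphs, Gantert and Vilkas \cite{GV} conjectured that integrable
i.i.d.\ opinions converge almost surely. This was proved in
\cite[Theorem~1.4]{EPP} for opinions in $L^p$ with $p>4$. Our lemma controls the
largest weight directly, which allows us to assume less.

\begin{thm}\label{thm:as}
If $V$ is infinite and the i.i.d.\ initial opinions are in $L^3$, then
$f_t(o)\to\mu$ almost surely as $t\to\infty$, for each $o\in V$.
\end{thm}

\subsection{Other related work}
The ingredients of Lemma~\ref{lem:osc} are classical. Its random set is a
cluster of the voter model, which Aldous \cite{Ald} treats in a common framework
with the averaging process. The size of such a cluster is a time-changed simple
random walk, so on any infinite connected graph the cluster survives to time $t$
with probability $O(t^{-1/2})$. This argument appears in Benjamini, Foxall,
Gurel-Gurevich, Junge and Kesten \cite{BFGJK}, who credit it to Griffeath. Our
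contribution is to run it conditionally on the clocks, where it becomes a
statement about the averaging process.

Once the clocks are fixed, the cluster is also the evolving set process of Morris
and Peres \cite{MP} for the successive averaging matrices, and \eqref{eq:voter}
below is their basic identity. A one-step form of this identity drives the
induction over sets by which Gollin et al.\ \cite{Tea} bound the weights in terms
of graph distance; see also the account in \cite{GV}.

Zuo \cite{Zuo} found the worst-case consensus time for opinions bounded in $L^p$,
up to logarithmic factors. That paper obtains uniform bounds on the weights from
\cite[Lemma~2.2]{EPP} and further energy estimates. It also splits the opinions
into small and large parts, as we do in Section~\ref{sec:L3}.

\section{Fragmentation}\label{sec:frag}

For $w\in V$, let $m^w_t$ be the profile at time $t$ obtained by applying
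\eqref{eq:rule} to the indicator function of $w$. Following \cite{EPP}, we call
it the \emph{fragmentation process} from $w$. We run all these processes forward
in time, with the same clocks as $f_t$. The rule \eqref{eq:rule} is linear and
preserves positivity and constants, so
\begin{equation}\label{eq:linear}
f_t(v)=\sum_{w\in V}m^w_t(v)f_0(w),\qquad m_t^w(v)\ge0,\qquad
\sum_{w\in V}m^w_t(v)=1 .
\end{equation}
The weights $m^w_t(v)$ are $\FF$-measurable. The next lemma says that they soon
depend very little on $v$.

\begin{lem}\label{lem:osc}
For all $w\in V$ and $t>0$,
\[
\PP\big(\osc(m^w_t)>3/\sqrt t\,\big)\le e^{-t/8}.
\]
\end{lem}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent fair signs, independent of the clocks.
Define a random set $A_s\subseteq V$, starting from $A_0=\{w\}$, as follows. The
set \emph{moves} whenever an edge with exactly one endpoint in it rings. At the
$j$th move, both endpoints of that edge are put in the set if $\xi_j=1$, and both
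are left out if $\xi_j=-1$. The size of the set after $j$ moves is therefore
\[
S_j:=1+\xi_1+\dots+\xi_j .
\]

We claim that
\begin{equation}\label{eq:voter}
m^w_s(v)=\PP(v\in A_s\mid\FF)\qquad\text{for all } s\ge 0,\ v\in V.
\end{equation}
This is clear for $s=0$. Fix the clocks, and suppose that $uv$ rings when the set
is $A$. The next unused sign is fair and independent of the past. Hence each of
$u$ and $v$ lies in the new set with probability
$\frac12(\mathbf 1_A(u)+\mathbf 1_A(v))$, whether or not the ring causes a move.
So the right side of \eqref{eq:voter} obeys the rule \eqref{eq:rule}, and the
claim follows.

Call a set \emph{proper} if it is neither $\varnothing$ nor $V$. A set that is
not proper never moves again. For any vertices $u,v$, \eqref{eq:voter} gives
\begin{equation}\label{eq:proper}
m^w_t(u)-m^w_t(v)\le\PP(u\in A_t,\ v\notin A_t\mid\FF)
\le\PP(A_t\text{ is proper}\mid\FF).
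\end{equation}

Let $N:=\lfloor t/4\rfloor$, and let $T$ be the first time at which the set has
either made $N$ moves or ceased to be proper. If $A_t$ is proper, then either
$T>t$, or $S_1,\dots,S_N$ are all positive. The last event depends only on the
signs, so it is \emph{independent of $\FF$}. By the reflection principle, its
probability is\footnote{For the first inequality, let $j=\lceil N/2\rceil$. The
left side equals $\prod_{i=1}^j\frac{2i-1}{2i}$, whose square is at most
$\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}$.}
\[
2^{-N}\binom{N}{\lfloor N/2\rfloor}\le\frac1{\sqrt{N+1}}\le\frac2{\sqrt t}.
\]
Thus \eqref{eq:proper} yields
\begin{equation}\label{eq:quenched}
\osc(m^w_t)\le \frac{2}{\sqrt t}+\PP(T>t\mid\FF).
\end{equation}

Now average over the clocks as well. Since $G$ is connected, every proper set has
a boundary edge. So, given the past, the wait for its next move is exponential
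with rate at least $1$. As $T$ is a sum of at most $N$ such waits,
$\EE[e^{T/2}]\le2^N$. By \eqref{eq:quenched} and two applications of Markov's
inequality,
\[
\PP\big(\osc(m^w_t)>3/\sqrt t\,\big)\le\sqrt t\;\PP(T>t)
\le\sqrt t\;2^{t/4}e^{-t/2}\le e^{-t/8}.
\]
The last step uses $\sqrt t\le e^{t/5}$ and $\log2<0.7$.
\end{proof}

\section{Proofs: bounded initial opinions}

We use Hoeffding's inequality \cite{Hoe} in the following form. If the $X_w$ are
i.i.d.\ in $[-1,1]$ with mean $\mu$, and finitely many real numbers $a_w$ satisfy
$\sum_w a_w^2\le q$, then for $\eps>0$,
\begin{equation}\label{eq:hoeffding}
\PP\Big(\sum_w a_w(X_w-\mu)\ge\eps\Big)\le e^{-\eps^2/(2q)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\Omega\in\FF$ be the event that $\osc(m_t^w)\le3/\sqrt t$ for all $w\in V$.
By Lemma~\ref{lem:osc}, $\PP(\Omega^c)\le ne^{-t/8}$. Fix $u,v\in V$ and put
$a_w:=m^w_t(u)-m^w_t(v)$. By \eqref{eq:linear}, we have $\sum_w a_w=0$,
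$\sum_w|a_w|\le2$ and
\[
f_t(u)-f_t(v)=\sum_{w\in V}a_w\big(f_0(w)-\mu\big).
\]
On $\Omega$, each $|a_w|$ is at most $3/\sqrt t$, so $\sum_w a_w^2\le6/\sqrt t$.
Hence, by \eqref{eq:hoeffding},
\[
\PP\big(f_t(u)-f_t(v)>\eps\mid\FF\big)\le e^{-\eps^2\sqrt t/12}
\qquad\text{on }\Omega .
\]
A union bound over the ordered pairs $(u,v)$ proves \eqref{eq:tail}.

If $n=1$ or $\eps\ge2$, then $\tau_\eps=0$. Otherwise, integrating
\eqref{eq:tail} gives
\begin{align*}
\EE[\tau_\eps]
&\le\int_0^\infty\min\big(1,ne^{-t/8}\big)\,dt
  +\int_0^\infty\min\big(1,n^2e^{-\eps^2\sqrt t/12}\big)\,dt\\
&=8(\log n+1)+\frac{144}{\eps^4}\big(4\log^2n+4\log n+2\big)
\le \frac{2500\log^2 n}{\eps^4}.\qedhere
\end{align*}
\end{proof}

For the local results we need the weights at a single vertex $o$, and here we use
the standard time reversal (see \cite{AL,GV}). The number $m^w_t(v)$ is the
$(v,w)$ entry of a product of symmetric matrices, one for each ring in $[0,t]$.
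Reversing the clocks on $[0,t]$ preserves their law and transposes this product.
Therefore $(m^w_t(o))_{w\in V}$ has the same law as $(m^o_t(w))_{w\in V}$. The
profile $m^o_t$ has total mass $1$, so its maximum is at most
$\osc(m^o_t)+1/|V|$, where $1/\infty=0$. Lemma~\ref{lem:osc} now shows that
\begin{equation}\label{eq:row}
\PP\Big(\max_{w\in V}m^w_t(o)>4/\sqrt{t_*}\Big)\le e^{-t/8}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The bound exceeds $1$ when $t<1$, so let $t\ge1$. By \eqref{eq:linear},
$\sum_w m^w_t(o)^2\le\max_w m_t^w(o)$. Conditioning on $\FF$ and applying
\eqref{eq:hoeffding} to both tails, we obtain from \eqref{eq:row} that
\[
\PP\big(|f_t(o)-\mu|\ge\eps\big)\le e^{-t/8}+2e^{-\eps^2\sqrt{t_*}/8}.
\]
It remains to note that $\eps^2\sqrt{t_*}\le t$.
\end{proof}

\section{Proofs: initial opinions in \texorpdfstring{$L^3$}{L3}}\label{sec:L3}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
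We may assume that $\mu=0$. Fix $\eps>0$ and write $X:=f_0(o)$. For an integer
$k\ge1$, set
\[
a_w:=m^w_k(o),\qquad
Y_w:=f_0(w)\mathbf 1\{|f_0(w)|\le\eps\sqrt k/64\},\qquad Z_w:=f_0(w)-Y_w .
\]
Then $f_k(o)=U_k+R_k$, where
\[
U_k:=\sum_w a_w(Y_w-\EE Y_w),\qquad R_k:=\sum_w a_w(Z_w-\EE Z_w).
\]
The weights $a_w$ sum to $1$ and are independent of $f_0$, so Markov's inequality
gives
\begin{equation}\label{eq:large}
\sum_{k\ge1}\PP(|R_k|>\eps)
\le\frac2\eps\,\EE\Big[|X|\sum_{k\ge1}\mathbf 1\{|X|>\eps\sqrt k/64\}\Big]
\le\frac{2\cdot64^2}{\eps^3}\,\EE|X|^3<\infty .
\end{equation}

To bound $U_k$, condition on $\FF$ and suppose that $\max_w a_w\le4/\sqrt k$. By
\eqref{eq:row}, this fails with probability at most $e^{-k/8}$. The summands of
$U_k$ are then independent, centered and bounded in absolute value by $\eps/8$,
and their variances add up to at most $4\EE[X^2]/\sqrt k$. Take
$\lambda:=2(\log k)/\eps$, so that $e^{\lambda\eps/8}=k^{1/4}$. The inequality
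$e^x\le1+x+x^2e^{|x|}$ gives
\[
\EE\big[e^{\pm\lambda U_k}\mid\FF\big]
\le\exp\big(4\lambda^2k^{-1/4}\,\EE[X^2]\big)\le K,
\]
where $K<\infty$ does not depend on $k$. Since $e^{-\lambda\eps}=k^{-2}$, it
follows that $\PP(|U_k|>\eps)\le e^{-k/8}+2Kk^{-2}$. Together with
\eqref{eq:large}, this shows that $\sum_k\PP(|f_k(o)|>2\eps)<\infty$.

We pass from integer to real times by the argument of \cite{EPP}. Let $\sigma_k$
be the first time $t\ge k-1$ at which $|f_t(o)|>2\eps$. By the strong Markov
property of the clocks, given $\sigma_k\le k$, the edges at $o$ stay silent
during $(\sigma_k,\sigma_k+1]$ with probability $e^{-\deg(o)}$. In that case
$f_k(o)=f_{\sigma_k}(o)$. Hence
\[
\PP(\sigma_k\le k)\le e^{\deg(o)}\,\PP(|f_k(o)|>2\eps),
\]
which is summable in $k$. The Borel--Cantelli lemma gives
$\limsup_{t\to\infty}|f_t(o)|\le2\eps$ almost surely. Letting $\eps\to0$ along a
sequence completes the proof.
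\end{proof}

\section{Existence of the process on infinite graphs}\label{sec:existence}

We recall the usual construction, which justifies the arguments above when $G$ is
infinite with maximal degree $\Delta$. In a time interval of length less than
$1/(2\Delta)$, the edges ring independently, each with probability at most
$1/(2\Delta)$. The expected number of self-avoiding paths of $\ell$ ringing edges
from a given vertex is thus at most $2^{-\ell}$. So almost surely, in every such
interval, the ringing edges form only finite components; it is enough to check
this for intervals with rational endpoints.

Cut $[0,t]$ into finitely many such intervals, and in each one apply
\eqref{eq:rule} separately on every component. Refining the partition does not
change the outcome, so $f_t$ is well defined. The matrix $(m^w_t(v))_{v,w}$ is a
finite product of doubly stochastic matrices, each block diagonal with finite
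blocks. Its rows and columns therefore have finite support and sum to $1$.
Reversing the clocks transposes each factor and reverses their order, as required
for \eqref{eq:row}. Finally, up to time $t$ the set $A_s$ stays inside a finite
set determined by the clocks, so only finitely many rings enter the proof of
\eqref{eq:voter}.

\section{Open problems}

The conjecture of Gantert and Vilkas \cite{GV} asks for Theorem~\ref{thm:as}
under a first moment assumption, and our argument does not reach it. The third
moment is used only in \eqref{eq:large}, where the large opinions are handled by
a union bound over integer times. Can this union bound be replaced by a maximal
inequality, at least for opinions in $L^2$?

\end{document}
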